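# Thermodynamic Geometry and Sharp Stability Criteria for Topological Einstein-Yang-Mills Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Weinhold and Ruppeiner metrics of the topological Einstein-Yang-Mills black holes are positive on the full space of metric and gauge field fluctuations, with no symmetry imposed. The horizon is any closed oriented hyperbolic manifold and the gauge group is its holonomy group $SO(D-2)$. For $D\ge6$ the black holes are stable at all couplings and all temperatures, including extremality. For $D=5$ we give a necessary and sufficient condition involving one eigenvalue of the horizon. When it fails, the black hole is unstable below a single critical temperature. Every five dimensional black hole is stable if and only if the charge $e$ and the AdS radius $l$ obey $e^2\ge3l^2/8$.

**Keywords:** *Thermodynamic Geometry; Topological Black Holes; Einstein-Yang-Mills Theory; Canonical Energy; Hyperbolic Manifolds.*

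## 1 Introduction

Thermodynamic geometry [1, 2] expresses the stability of an equilibrium state as the positivity of a metric, built from the Hessian of the mass or of the entropy. The verdict depends on which fluctuations are admitted. In this paper we admit all fluctuations of the fields of a topological Einstein-Yang-Mills black hole.

These solutions were constructed by Bostani and Dehghani [3]. Bellucci and Tiwari [4] studied the Hessians of their extremal entropy and mass with respect to $e$ and $l$. They concluded that the black holes can be stabilized for $D=5$ but not for $D>5$. However, $e$ and $l$ are couplings of the action, so these Hessians compare different theories. Moreover, the entropy used there for $D>5$ is homogeneous of degree one in $(e,l)$, which forces its Hessian to degenerate. The area law gives degree $D-2$.

Fluctuations of the fields have been studied for related solutions. Refs. [5] treat non-spherical perturbations in four dimensions, and Ref. [6] treats topological black holes in four dimensions. Refs. [7, 8] analyze spherically symmetric perturbations of spherical black holes in five dimensions. Ref. [9] considers tensor perturbations of the metric of Yang-type monopoles, without perturbing the gauge field. Ref. [10] finds unstable modes of hyperbolic three-space under a Yang-Mills flow. We know of no treatment of the coupled problem for the solutions of Ref. [3].

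Several of our tools are borrowed. The second variation $\delta^2M-T\delta^2S$ is the canonical energy of Hollands and Wald [11]. Our reduction of the scalar fluctuations extends that of Moncrief [12], and adding total derivatives to exhibit positivity follows Ishibashi and Kodama [13]. Ref. [14] showed, for a test scalar field, that the near-horizon Breitenlohner-Freedman bound can be a sharp criterion.

We call a black hole *stable* if $\delta^2M-T\delta^2S>0$ for every fluctuation that is not pure gauge, and *unstable* if this form takes negative values. Let $\Sigma$ be the horizon, scaled to curvature $-1$. For $D=5$, let $p_0\ge0$ be the least absolute value of an eigenvalue of the curl on transverse traceless (TT) symmetric tensors on $\Sigma$, and put
$$\varepsilon_0=\tfrac12\Big(\sqrt{1+8e^2/l^2}-1\Big).$$
For the gauge group $SO(D-2)$ we prove the following.

**(A)** For $D\ge6$ the black hole is stable for every $\Sigma$, every $e,l>0$ and every $T\ge0$.

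**(B)** For $D=5$ it is stable for every $T\ge0$ if and only if
$$\big(p_0^2+\tfrac12-\varepsilon_0\big)^2+4\varepsilon_0^2\ge1. \tag{1}$$
If (1) fails, there is a temperature $0<T_c\le(l^2-e^2)/(2\pi l^3)$ such that the black hole is unstable for $T<T_c$ and stable for $T>T_c$.

**(C)** Condition (1) holds for every $\Sigma$ if and only if $e^2\ge3l^2/8$.

The roles of $D=5$ and $D>5$ are thus the reverse of those found in Ref. [4].

Section 2 defines the state space and its metrics. Section 3 treats the fluctuations that change the local entropy of the horizon. Section 4 treats the remaining ones, first for $D=5$ and then for $D\ge6$. Section 5 contains our conclusions.

## 2 Thermodynamic Geometry

Put $m=D-2\ge3$. The Lagrangian is $\frac1{16\pi}\big(\mathrm{Scal}+m(m+1)/l^2-\frac{e^2}2|F|^2\big)$, where norms sum over all values of all indices. Let $(\Sigma,\gamma)$ be a closed connected oriented hyperbolic $m$-manifold, with covariant derivative $\nabla$. The black hole is
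$$ds^2=-f\,dt^2+\frac{dr^2}f+r^2\gamma,\qquad F_{cd}{}^{ab}=-(\delta_c^a\delta_d^b-\delta_c^b\delta_d^a),$$
and the gauge field $A$ is the Levi-Civita connection of $\gamma$. Throughout we write
$$\dot X=r\,\partial_rX,\qquad \mathcal DX=\dot X+(m-1)X,\qquad \varepsilon=e^2/r^2,$$
so that $r^{m-2}\mathcal DX=(r^{m-1}X)'$. The field equation for $f$ is [3]
$$\mathcal Df=(m+1)\frac{r^2}{l^2}-(m-1)(1+\varepsilon)=:r\,\tau(r). \tag{2}$$
The horizon radius $r_+$ satisfies $4\pi T=\tau(r_+)$, and $\tau'>0$. For $m=3$, the value of $\varepsilon$ on the extremal horizon is $\varepsilon_0$.

Ref. [3] embeds this connection in the noncompact algebra $\mathfrak{so}(m,1)$. The extra boost components are odd under an automorphism that fixes the background, so they decouple at quadratic order. Their kinetic energy is negative, and they give infinitely many negative directions in every dimension. What remains is the $SO(m)$ theory studied here.

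A *state* is a set of initial data $(g,A,K,\mathcal E)$ on $[r_+,\infty)\times\Sigma$ that solves the constraints, has $\operatorname{tr}K=0$, and has a minimal inner boundary. Its entropy $S$ is a quarter of the boundary area. Its mass $M$ is the Hamiltonian surface integral relative to the background.

A *fluctuation* is a solution of the linearization of these conditions, smooth up to the horizon in proper distance. We impose the normalizable falloff
$$|\delta g|,\ |\delta K|=O(r^{-m-1}),\qquad |\delta A|,\ |\delta\mathcal E|=O(r^{-m}),$$
with the same bounds on derivatives along $r\partial_r$ and $\Sigma$. At $T=0$ the horizon is infinitely far away, and fluctuations are taken to vanish near it.

The Hamiltonian constraint is the vanishing of
$$\mathcal C=\mathrm{Scal}(g)+\frac{m(m+1)}{l^2}-\frac{e^2}2|F|^2-|K|^2+(\operatorname{tr}K)^2-e^2|\mathcal E|^2 .$$
With $N=\sqrt f$, the static field equations make the functional
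$$\Phi=M-TS-\frac1{16\pi}\int N\,\mathcal C\,dv_g$$
stationary under all variations, constrained or not [15]. Hence the **Weinhold metric**
$$\mathcal W=\delta^2M-T\,\delta^2S=\delta^2\Phi$$
depends only on the first order fluctuation, and can be computed along any curve tangent to it. For $T>0$ the **Ruppeiner metric** is $\mathcal W/T$, which is minus the Hessian of the total entropy $S-M/T$ of black hole and reservoir. We work with $E=8\pi\mathcal W$, the second order Taylor coefficient of $16\pi\Phi$.

The momenta decouple and contribute $\int N(|\delta K|^2+e^2|\delta\mathcal E|^2)\,dv_g$, which is positive. We therefore set them to zero.

Let $B_c{}^{ab}$ be the components of $\delta A$ along $\Sigma$, and define
$$X_{cd}{}^{ab}=\nabla_cB_d{}^{ab}-\nabla_dB_c{}^{ab},\qquad \rho_{ca}=X_{cdad},$$
$$\Pi=[B_c,B_d]^{cd}=B_{dce}B_{cde}-B_{cce}B_{dde}.$$
The part of the field strength tangent to $\Sigma$ then satisfies
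$$|F|_\gamma^2=2m(m-1)-4\operatorname{tr}\rho+|X|^2-4\Pi+O(B^3). \tag{3}$$

Let $Y$ be a normalized eigenfunction on $\Sigma$, with $\Delta Y=-\lambda Y$. A fluctuation is *scalar* if it is a sum of terms of the following types, with coefficients depending on $r$:
$$\delta g_{rr}\propto Y,\qquad \delta g_{ra}\propto\nabla_aY,\qquad \delta g_{ab}\propto Y\gamma_{ab}\ \text{ or }\ (\nabla_a\nabla_bY)^\circ,$$
$$B_c{}^{ab}\propto\delta_c^a\nabla^bY-\delta_c^b\nabla^aY.$$
Here $\circ$ denotes the traceless part. A fluctuation is *transverse* if at each $r$ it is $L^2$-orthogonal to all scalar ones.

Because the curvature is constant, every tensor built linearly from $Y$ using $\nabla$ and $\gamma$ is a combination of symmetrized derivatives of $Y$ and factors of $\gamma$. The list above contains all such tensors with the index symmetries of $\delta g$ and $\delta A$. The operator representing $E$, including its boundary terms, therefore preserves the scalar fluctuations of each $Y$. So $E$ is the sum of its values on the separate harmonics and on the transverse part. For the same reason, the linearized constraint and horizon condition hold for each harmonic separately and do not restrict the transverse part.

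## 3 Ruppeiner Geometry

Only scalar fluctuations change the area element of the horizon. We show that they are stable in every dimension $D\ge5$. We compute with $E$, which is proportional to $T$ times the Ruppeiner metric and remains meaningful at $T=0$.

### 3.1 Components of the Metric

Fix a harmonic $Y$, and define
$$H=\lambda+m\big(\tfrac12\dot f-f\big),\qquad J_0=\lambda+m,\qquad J_1=2m\varepsilon,\qquad J=J_0+J_1.$$
Eq. (2) gives
$$\mathcal DH=(m-1)J,\qquad \dot J_1=-2J_1,\qquad \tfrac m2r^2\tau'=H+(m-1)J-m\lambda\quad\text{at }r_+. \tag{4}$$
Since $H(r_+)\ge\lambda$, it follows that $H>0$ on $r\ge r_+$ when $\lambda>0$.

Suppose for now that $\lambda>0$ and that the fluctuation vanishes at large $r$. A diffeomorphism along $\Sigma$ removes the traceless part of $\delta g_{ab}$, and a radial one then removes $\delta g_{ra}$. Neither enlarges the support. We may thus take
$$g=\exp(2vY)\frac{dr^2}f+R^2\gamma,\qquad R=r\exp(\psi Y),\qquad B_c{}^{ab}=\omega\,(\delta_c^a\nabla^bY-\delta_c^b\nabla^aY).$$
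Put $s=v-\dot\psi$ and $\varphi=-\lambda\omega/m$. There are three contributions to $E$.

*The displacement of the boundary.* The radial diffeomorphism moves the minimal boundary by a normal distance $\xi Y$. The Jacobi operator of the horizon acts on $Y$ as $\lambda/r^2+mf'/2r=H/r^2$. The new boundary therefore has mean curvature $H\xi Y/r^2$, and in the new gauge this equals $-m\sqrt f\,sY/r$. In particular $\sqrt f\,s$ has a finite limit at $r_+$.

The displacement raises the area by $\frac12r^{m-2}H\xi^2$ and changes the other terms of $\Phi$ only at third order. To recover $E$ for the original fluctuation we must therefore add
$$\tfrac12f'r^{m-2}H\xi^2=m\,r^{m-1}(H-\lambda)\frac{fs^2}H\quad\text{at }r_+. \tag{5}$$

*The terms without derivatives along $\Sigma$.* These contribute to $-N\mathcal C\,dv_g$ the amount
$$m\,\frac{\exp(vY)}{R'}\,(R^{m-1}Z)'\,dr\,d\Sigma,\qquad Z=f(r)\exp(-2vY)R'^2-f(R).$$
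To first order, $\exp(vY)/R'=1+(s-\psi)Y$ and $Z=-2qY$, where $q=fs+(\frac12\dot f-f)\psi$. Adding $-16\pi TS$, we find at second order
$$r^{m-1}\Big[\tfrac m2r^2\tau'\psi^2-mfs^2\Big]_{r_+}-2m\int r^{m-2}(s-\psi)\,\mathcal Dq\,dr. \tag{6}$$

Eq. (6) also settles the case $\lambda=0$. There no change of gauge is needed, $fs^2$ vanishes at $r_+$, the constraint is $\mathcal Dq=0$, and the surface term at infinity cancels against $M$. Hence $\mathcal W=\delta T\,\delta S$, which is positive because $\tau'>0$, unless $\psi(r_+)=0$. In that case $q\equiv0$ and the fluctuation is a radial diffeomorphism.

*The remaining terms.* For the scalar $B$ we have $\operatorname{tr}\rho=2(m-1)\lambda\omega Y$ and
$$\int_\Sigma|X|^2=4(m-1)\lambda(\lambda+m-2)\omega^2,\qquad \int_\Sigma\Pi=-(m-1)(m-2)\lambda\omega^2,\qquad \int_\Sigma|\dot B|^2=2(m-1)\lambda\dot\omega^2.$$
The curvature of the leaves and Eq. (3) then contribute the integral against $r^{m-2}dr$ of
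$$-(m-1)\lambda\psi\big(2v+(m-2)\psi\big)+2(m-1)J_1\varphi\big(v+(m-4)\psi\big)+\mathcal P, \tag{7}$$
where
$$\mathcal P=m(m-1)J_1\Big[\frac f\lambda\dot\varphi^2+\Big(1+\frac{2(m-2)}\lambda\Big)\varphi^2\Big].$$

The linearized constraint is
$$m\,\mathcal Dq=(m-1)J_1\varphi-\lambda\big(v+(m-1)\psi\big). \tag{8}$$
Using it in (6) and adding (7), the integrand becomes $\mathcal L-m\lambda\,\mathcal D(\psi^2)$, with
$$\mathcal L=2\lambda s(s+\dot\psi-\psi)+2(m-1)J_1\varphi\big(\dot\psi+(m-3)\psi\big)+\mathcal P.$$
Collecting the boundary terms with (4) and (5) gives
$$E=r^{m-1}\Big[(H+(m-1)J)\psi^2-\frac{m\lambda fs^2}H\Big]_{r_+}+\int r^{m-2}\mathcal L\,dr. \tag{9}$$

We now introduce the variables
$$\kappa=\frac{mf}\lambda,\qquad \sigma_0=\frac{\lambda s}H,\qquad \sigma_1=\sigma_0+\dot\varphi,\qquad y_0=\psi+\kappa\sigma_0,\qquad y_1=y_0-\varphi,$$
$$G=\frac{m-1}H\,(J_0y_0+J_1y_1).$$
Since $Hy_0=mq+\lambda\psi$, the constraint (8) and the definition of $H$ read
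$$\dot y_i=-\sigma_i-G\quad(i=0,1),\qquad \dot\kappa=2\kappa+2\Big(\frac H\lambda-1\Big). \tag{10}$$
Write $\tilde H=H+(m-1)J$. Eqs. (4) and (10) give the three identities
$$2\lambda s(s+\dot\psi-\psi)=(m-1)\kappa J\sigma_0^2-2H\sigma_0(G+y_0)-\mathcal D(\kappa H\sigma_0^2),$$
$$J_1\varphi\big(\dot\psi+(m-3)\psi\big)=\kappa J_1\sigma_0\dot\varphi+J_1\varphi\big((m-3)y_0-\sigma_0-G\big)-\mathcal D(\kappa J_1\sigma_0\varphi),$$
$$-2\tilde H\sigma_0y_0=\mathcal D(\tilde Hy_0^2)-(m-1)(mJ-2J_1)y_0^2+2\tilde Hy_0G.$$
Insert the first two in $\mathcal L$. The terms linear in $\sigma_0$ with no factor $\kappa$ add up to the left side of the third. The total derivatives combine into $\mathcal D\Theta$, where
$$\Theta=\tilde Hy_0^2-\kappa H\sigma_0^2-2(m-1)\kappa J_1\sigma_0\varphi.$$
Because $\kappa\sigma_0\to0$ at the horizon, the integral of $r^{m-2}\mathcal D\Theta$ cancels the boundary term in (9). What is left is
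$$\frac E{m-1}=\int r^{m-2}\Big[\sum_iJ_i\big(\kappa\sigma_i^2-(m-2)y_i^2\big)+2J_1y_1^2+\frac{2HG^2}{m-1}+\frac{2(m-2)J_0J_1}\lambda\varphi^2\Big]dr. \tag{11}$$

### 3.2 Positivity of the Metric

Let $a(r)$ be Lipschitz, with $a(r_+)=0$ and $0\le a\le1$. We may add $\mathcal D(a\sum_iJ_iy_i^2)$ to the bracket in (11) without changing $E$. By (10), the bracket becomes $\sum_iJ_i\kappa(\sigma_i-ay_i/\kappa)^2+V$, where
$$V=c\sum_iJ_iy_i^2+2(1-a)\Big(J_1y_1^2+\frac{HG^2}{m-1}\Big)+\frac{2(m-2)J_0J_1}\lambda\varphi^2,$$
$$c=\mathcal Da-(m-2)-\frac{a^2}\kappa.$$
Put $x=J/H$, $\eta=J_1/J\in(0,1)$ and $\bar y=(1-\eta)y_0+\eta y_1$. Then $y_0=\bar y+\eta\varphi$ and $y_1=\bar y-(1-\eta)\varphi$. Since $J_0>\lambda$,
$$V/J\ge c_1\bar y^2-4(1-a)\eta(1-\eta)\,\bar y\varphi+c_2\,\eta\varphi^2,$$
$$c_1=c+2(1-a)\big(\eta+(m-1)x\big),\qquad c_2=(1-\eta)c+2(m-2).$$
As $4\eta(1-\eta)^2\le16/27<3/4$, the form $V$ is positive definite as soon as $c_1\ge1$ and $c_2\ge3/4$.

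To choose $a$, note that $\dot x=x\Gamma$ with $\Gamma=(m-1)(1-x)-2\eta$. At a zero of $\Gamma$ we have $\dot\Gamma=4\eta(1-\eta)>0$. Hence there is an $r_*\in[r_+,\infty]$ with $\Gamma\le0$ for $r<r_*$ and $\Gamma>0$ for $r>r_*$.

For $r<r_*$ take $a=0$. Then $c=-(m-2)$ and $(m-1)x\ge m-1-2\eta$. So $c_1\ge m-2\eta\ge1$ and $c_2\ge m-2\ge1$.

For $r>r_*$ take $a=1-x_*/x$, where $x_*=x(r_*)$. Here $x_*<x<1$. By (10) and $\lambda<J$, we have $\dot\kappa\ge2(1-x)/x$. Therefore
$$0\le\dot a=(1-a)\Gamma\le(m-1)x_*\frac{1-x}x\le\frac{m-1}2\,x_*\dot\kappa.$$
Integrating from $r_*$ and using $a\le1-x_*$ gives
$$\frac{a^2}\kappa\le\frac{m-1}2\,x_*(1-x_*)\le\frac{m-1}8.$$
Since $\mathcal Da=m-1-(1-a)\big((m-1)x+2\eta\big)\ge0$, it follows that
$$c_1=1+(m-1)x_*-\frac{a^2}\kappa\ge1,\qquad c_2\ge m-2-\frac{m-1}8\ge\frac34.$$
Thus $V$ is positive definite for all $r$, and
$$E\ge(m-1)\int r^{m-2}V\,dr. \tag{12}$$

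It remains to remove the assumption of compact support. Multiply a general fluctuation by a cutoff that falls from $1$ at $r=L$ to $0$ at $r=L^2$, with $r\partial_r$ derivatives of size $O(1/\ln L)$. This violates the constraint by $O(r^{-m-1}/\ln L)$ in that interval.

Adding $r^2k(r)(\nabla_a\nabla_bY)^\circ$ to $\delta g_{ab}$ changes $\delta\mathcal C$ by $(m-1)\lambda(\lambda+m)kY/(mr^2)$. The violation is therefore removed by some $k=O(r^{1-m}/\ln L)$ supported in the same interval. This correction has energy $O\big((\ln L)^{-2}\int_L^{L^2}r^{2-m}dr\big)$, which tends to zero since $m\ge3$. Letting $L\to\infty$ gives (12) in general.

If $E=0$, then $y_0=y_1=0$. Eq. (10) gives $\sigma_0=0$, so $v=\psi=\omega=0$ and the fluctuation is pure gauge.

## 4 Weinhold Geometry

Transverse fluctuations leave the area element unchanged. By a volume preserving diffeomorphism of $\Sigma$ and a gauge rotation, both depending on $r$ and trivial at infinity, we set $\delta g_{ra}=0$ and $\delta A_r=0$. We may then take
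$$g=\frac{dr^2}f+r^2\gamma\exp\chi,\qquad \operatorname{tr}\chi=0,\qquad \nabla^a\nabla^b\chi_{ab}=0,\qquad \operatorname{tr}\rho=0.$$
Expanding $\Phi$ gives
$$E=\int r^{m-2}dr\int_\Sigma\Big[\tfrac14f|\dot\chi|^2+\varepsilon f|\dot B|^2+\mathcal U+\tfrac\varepsilon2\,\mathcal Y\Big], \tag{13}$$
$$\mathcal U=\tfrac14|\nabla\chi|^2-\tfrac12|\operatorname{div}\chi|^2-\tfrac12|\chi|^2,\qquad \mathcal Y=|X|^2-4\Pi+8\langle\chi,\rho\rangle+2(m-2)|\chi|^2.$$
Here $\int_\Sigma\mathcal U$ is the standard second variation of minus the total scalar curvature [16], and $\int_\Sigma\mathcal Y$ is that of $\int_\Sigma|F|^2$. Both are taken at a critical point with fixed volume form. At each $r$ they are therefore unchanged by infinitesimal gauge rotations and by divergence free vector fields $\xi$.

By the York decomposition, the conditions on $\chi$ give $\chi=\chi^{TT}+\pounds_\xi\gamma$ with $\operatorname{div}\xi=0$. So $\int_\Sigma\mathcal U$ depends only on $\chi^{TT}$. For TT tensors, Koiso's identity [17] reads
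$$\int_\Sigma|\nabla\chi|^2=\int_\Sigma\Big(\tfrac12|\nabla_a\chi_{bc}-\nabla_b\chi_{ac}|^2+m|\chi|^2\Big). \tag{14}$$
Hence $\int_\Sigma\mathcal U\ge0$, and any instability must come from $\mathcal Y$.

### 4.1 Five Dimensional Black Holes

For $m=3$ write $B_c{}^{ab}=\epsilon^{abd}b_{cd}/\sqrt2$, and let $(\operatorname{curl}b)_{ac}=\epsilon_{ade}\nabla_db_{ec}$.

A gauge rotation adds $\nabla_c\zeta_d$ to $b_{cd}$, and can bring the symmetric part of $b$ to the form $b^{TT}+h\gamma$. The antisymmetric part then corresponds to $B=\iota_\xi F$, with $\operatorname{div}\xi=0$ because $\operatorname{tr}\rho=0$. A volume preserving diffeomorphism removes it. Neither step changes $b^{TT}$ or $\chi^{TT}$.

For $b=b^{TT}+h\gamma$ we have $|X|^2=2|\operatorname{curl}b|^2$ and $\Pi=\frac12|b^{TT}|^2-3h^2$. The symmetric part of $\rho$ is $-\operatorname{curl}b^{TT}/\sqrt2$. Thus
$$\int_\Sigma\mathcal Y=\int_\Sigma\Big[2|\operatorname{curl}b^{TT}|^2-2|b^{TT}|^2-4\sqrt2\,\langle\chi^{TT},\operatorname{curl}b^{TT}\rangle+2|\chi|^2+4|\nabla h|^2+12h^2\Big].$$
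So $E$ is at least its value on the TT parts plus the radial derivative terms of the other parts. The latter are positive unless those parts vanish, because $\chi$ and $B$ decay. Stability is therefore decided by the TT parts alone.

The curl is self-adjoint on TT tensors and has discrete spectrum. By (14), $\nabla^*\nabla=\operatorname{curl}^2+3$ on them. For a normalized eigentensor $\mathbb T$ with eigenvalue $p$, put $\chi=2\alpha\mathbb T$, $b=\beta\mathbb T$ and $\theta=\ln(r/r_+)$. Then (13) becomes
$$E_p=\int_0^\infty\Big\{r^2\big[f\dot\alpha^2+(p^2+1)\alpha^2\big]+e^2\big[f\dot\beta^2+(p^2-1)\beta^2+4\alpha^2-4\sqrt2\,p\,\alpha\beta\big]\Big\}d\theta. \tag{15}$$
In the variables $\Psi=(r\alpha,e\beta)$, the terms without derivatives have the matrix
$$\begin{pmatrix}p^2+1+4\varepsilon&-2p\sqrt{2\varepsilon}\\-2p\sqrt{2\varepsilon}&p^2-1\end{pmatrix},$$
whose lower eigenvalue is
$$\mu(\varepsilon)=p^2+2\varepsilon-\sqrt{(1+2\varepsilon)^2+8\varepsilon p^2}.$$
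This function is nonincreasing in $\varepsilon$, since $(1+2\varepsilon+2p^2)^2\ge(1+2\varepsilon)^2+8\varepsilon p^2$. Squaring also shows that
$$\tfrac12+\varepsilon+\mu(\varepsilon)\ge0\iff\big(p^2+\tfrac12-\varepsilon\big)^2+4\varepsilon^2\ge1. \tag{16}$$
Condition (16) holds for every $p$ if $\varepsilon\ge\frac12$. If $\varepsilon<\frac12$, it is a lower bound on $p^2$.

Put $w=r^2/r_+^2$, $z=r_+^2/l^2$ and $\varepsilon_+=e^2/r_+^2$. Integrating (2) gives
$$wf=z(w^2-1)-(w-1)-\varepsilon_+\ln w, \tag{17}$$
and $T\ge0$ means $2z\ge1+\varepsilon_+$.

*Condition (1) is sufficient.* Define $u=(w-1)(z+\varepsilon_+/2w)$. Using $\ln w\le(w-1)-(w-1)^2/2w$ in (17), we get
$$wf\ge(2z-1-\varepsilon_+)(w-1)+(w-1)u\ge(w-1)u.$$
Since $\dot u=2zw+\varepsilon$, this implies
$$\dot u-\frac{u^2}f\ge\Omega:=\frac{r^2}{l^2}+\varepsilon-\frac{\varepsilon_+}2.$$
Because $u(r_+)=0$, integration by parts gives
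$$\int r^2f\dot\alpha^2\,d\theta=\int r^2\Big[f\Big(\dot\alpha+\frac{u\alpha}f\Big)^2+\Big(\dot u+2u-\frac{u^2}f\Big)\alpha^2\Big]d\theta.$$
The same identity holds for $\beta$ without the weight $r^2$ and the term $2u$. The falloff removes the terms at infinity. Hence
$$E_p\ge\int\big(\Omega+\mu(\varepsilon)\big)|\Psi|^2\,d\theta. \tag{18}$$

We claim that (1) implies $\Omega+\mu>0$ for $r>r_+$. First, $\Omega-\varepsilon>z-\varepsilon_+/2\ge\frac12$. By (16), this proves the claim wherever $\varepsilon\ge\frac12$.

Where $\varepsilon<\frac12$, we have $\dot\Omega=2r^2/l^2-2\varepsilon>0$. This region begins either at $\varepsilon=\frac12$, where $\Omega\ge1$, or at the horizon, where $\Omega=z+\varepsilon_+/2$. The last quantity increases with $r_+$ and equals $\frac12+\varepsilon_0$ at $T=0$. With $\varepsilon_1=\min(\varepsilon_0,\frac12)$, we thus have $\Omega>\frac12+\varepsilon_1$ and $\varepsilon\le\varepsilon_1$ in this region. So
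$$\Omega+\mu(\varepsilon)>\tfrac12+\varepsilon_1+\mu(\varepsilon_1)\ge0$$
for every eigenvalue $p$, by (1) and (16). This proves stability at all $T\ge0$.

If $r_+\ge l$, then $\Omega(r_+)>1$ and the same argument works with $\varepsilon_1=\frac12$. Such black holes are stable whether or not (1) holds.

*Condition (1) is necessary.* At $T=0$, Eq. (17) gives $f=(2+4\varepsilon_0)\theta^2+O(\theta^3)$. Take $|p|=p_0$, and let $\Psi_0$ be a unit eigenvector for $\mu(\varepsilon_0)$. For a smooth compactly supported function $\zeta$, put
$$\Psi=\theta^{-1/2}\,\zeta\big(\ln(\theta/\delta)\big)\,\Psi_0.$$
As $\delta\to0$,
$$E_p\to(2+4\varepsilon_0)\int\zeta'^2+\Big(\tfrac12+\varepsilon_0+\mu(\varepsilon_0)\Big)\int\zeta^2.$$
If (1) fails, the second coefficient is negative. Then $E_p<0$ for a wide enough $\zeta$ and a small enough $\delta$. By continuity in $r_+$, the same function of $\theta$ gives $E_p<0$ for all small $T>0$.

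*The critical temperature.* At fixed $e$, $l$ and $\theta>0$, both $r^2$ and $f$ increase strictly with $r_+$, by (17). So for fixed functions $\alpha(\theta)$ and $\beta(\theta)$, not both zero, the form (15) increases strictly with $T$. The unstable temperatures therefore form an interval starting at $T=0$, and the black hole is stable above its endpoint $T_c$. The black hole with $r_+=l$ is stable, so $T_c$ is at most its temperature $(l^2-e^2)/(2\pi l^3)$. This proves (B).

The TT fluctuations are unconstrained, and their Lagrangian is a positive kinetic term minus $E_p$. By the spectral theorem, a negative value of $E_p$ gives an exponentially growing solution. The instability is thus also dynamical.

*Dependence on the horizon.* The inequality $e^2\ge3l^2/8$ is equivalent to $\varepsilon_0\ge\frac12$, and then (1) holds for every $p_0$. If $\varepsilon_0<\frac12$ and $p_0=0$, the left side of (1) is $1+(\varepsilon_0-\frac12)(5\varepsilon_0+\frac32)<1$.

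Horizons with $p_0=0$ exist. A TT tensor with vanishing curl is a traceless Codazzi tensor, and the space of these is isomorphic to $H^1(\pi_1\Sigma,\mathbb R^{3,1})$ [18]. This group is nonzero when $\Sigma$ contains a closed embedded two-sided totally geodesic surface [19]. Closed hyperbolic three-manifolds with such a surface exist [20]. This proves (C).

### 4.2 Higher Dimensional Black Holes

For $m\ge4$ we show that $\int_\Sigma\mathcal Y\ge0$. Consider the Gauss-Bonnet combination
$$\mathcal G=X_{cdab}X_{abcd}-4\rho_{ca}\rho_{ac}+(\operatorname{tr}\rho)^2=\delta^{c_1c_2c_3c_4}_{a_1a_2a_3a_4}\,\nabla_{c_1}B_{c_2}{}^{a_1a_2}\,\nabla_{c_3}B_{c_4}{}^{a_3a_4},$$
where $\delta$ is the determinant of Kronecker symbols. Integrate by parts. Under the antisymmetrization, the Ricci identity replaces $\nabla_{c_1}\nabla_{c_3}B_{c_4}{}^{a_3a_4}$ by $-2\delta^{a_3}_{c_1}B_{c_4c_3}{}^{a_4}$. Contracting one pair of indices gives
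$$\int_\Sigma\mathcal G=2(m-3)\int_\Sigma\delta^{ijk}_{abc}\,B_i{}^{ab}B_{kj}{}^c=4(m-3)\int_\Sigma\Pi. \tag{19}$$
For $m\ge4$ we may therefore replace $4\Pi$ by $\mathcal G/(m-3)$ in $\mathcal Y$. This step is unavailable in five dimensions.

Since $\operatorname{tr}\rho=0$, we can write
$$X_{cdab}=W_{cdab}+\frac{\rho_{ca}\gamma_{db}+\rho_{db}\gamma_{ca}-\rho_{cb}\gamma_{da}-\rho_{da}\gamma_{cb}}{m-2},$$
with $W$ totally traceless. Then
$$|X|^2=|W|^2+\frac{4|\rho|^2}{m-2},\qquad \mathcal G=W_{cdab}W_{abcd}-\frac{4(m-3)}{m-2}\,\rho_{ca}\rho_{ac}.$$
Let $\rho^s$ be the symmetric part of $\rho$. Using (19),
$$\int_\Sigma\mathcal Y=\int_\Sigma\Big[|W|^2-\frac{W_{cdab}W_{abcd}}{m-3}+2(m-2)\Big|\chi+\frac{2\rho^s}{m-2}\Big|^2\Big]\ge0,$$
because $W_{cdab}W_{abcd}\le|W|^2$ and $m-3\ge1$.

Every term of (13) is now nonnegative. If $E=0$, then $\dot\chi=\dot B=0$, and the falloff gives $\chi=B=0$. Together with Section 3, this proves (A).

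## 5 Conclusion

We have obtained necessary and sufficient conditions for the positivity of the Weinhold and Ruppeiner metrics of the topological Einstein-Yang-Mills black holes on their full fluctuation space. For $D\ge6$ the black holes are always stable. For $D=5$ the only possible instability is a coupled tensor mode of the metric and the gauge field, and Eq. (1) decides whether it occurs.

This mode cannot be detected in any finite set of thermodynamic parameters of the static family. The heat capacity is positive at every $T>0$. Two horizons give the same equation of state per unit volume, whatever their values of $p_0$.

Our results concern the second variation. They do not show that a stable black hole minimizes the free energy among all states, and they do not cover the additional charged fields of a larger compact gauge group. The end state of the five dimensional instability also remains to be found.
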